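\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Optimal chromatic bound for ($P_2+P_3$, $W_4$)-free and\\
($2K_2+K_1$, $W_4$)-free graphs of large clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. The $4$-wheel $W_4$ consists of a four-vertex cycle and a vertex adjacent to all of it. We prove that if $F$ is $P_2+P_3$ or $2K_2+K_1$, then every ($F$, $W_4$)-free graph $G$ of sufficiently large clique number satisfies $\chi(G)\leq\lfloor\frac32\omega(G)\rfloor$. This value is attained for every clique number. For $F=P_2+P_3$, the result improves the bound $2\omega(G)$ of Wu, Li and Li. For $F=2K_2+K_1$, whose complement is $W_4$, it settles a case of a problem of Gy\'arf\'as for all large clique numbers.
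\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The path, the cycle and the complete graph on $\ell$ vertices are written $P_\ell$, $C_\ell$ and $K_\ell$. We write $\overline{G}$ for the complement of $G$, $G+H$ for the disjoint union of $G$ and $H$, and $rG$ for the disjoint union of $r$ copies of $G$. The \emph{$4$-wheel} $W_4$ is obtained from a $C_4$ by adding a vertex, called the \emph{hub}, adjacent to the other four. A graph \emph{contains} $H$ if one of its induced subgraphs is isomorphic to $H$, and it is \emph{($H_1,\ldots,H_r$)-free} if it contains no $H_i$. The neighborhood of a vertex $v$ in $G$ is $N_G(v)$, or simply $N(v)$. The chromatic number, the clique number and the stability number of $G$ are $\chi(G)$, $\omega(G)$ and $\alpha(G)$. A \emph{circular-arc graph} is the intersection graph of a family of arcs of a circle.

A function $f$ is a \emph{$\chi$-binding function} for a class of graphs if $\chi(G)\leq f(\omega(G))$ for each member $G$ of the class. The \emph{optimal} one assigns to $k$ the largest chromatic number of a member with clique number $k$. These notions are due to Gy\'arf\'as~\cite{Gy87}; see~\cite{SR,SS} for surveys.

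We consider $W_4$-free graphs that also exclude a five-vertex forest. Char and Karthick~\cite{CK} proved that ($P_5$, $W_4$)-free graphs satisfy $\chi\leq\frac32\omega$, and the optimal function for that class was recently determined in~\cite{Opt}. With $P_2+P_3$ in place of $P_5$, the best bound we know of is $\chi\leq 2\omega$, due to Wu, Li and Li~\cite{WLL}. It is attained for $\omega=2$ by the Gr\"otzsch graph and for $\omega=3$ by the complement of the $16$-regular Schl\"afli graph. This leaves the following question.

\begin{problem}\label{prob:one}
What is the optimal $\chi$-binding function for the class of ($P_2+P_3$, $W_4$)-free graphs?
\end{problem}

Gy\'arf\'as~\cite{Gy87} asked for the optimal function when a forest and its complement are both excluded. As $W_4=\overline{2K_2+K_1}$, one case of his question reads as follows.

\begin{problem}\label{prob:two}
What is the optimal $\chi$-binding function for the class of ($2K_2+K_1$, $W_4$)-free graphs?
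\end{problem}

We answer both questions for all but finitely many clique numbers. \emph{From now on, $F$ denotes either $P_2+P_3$ or $2K_2+K_1$.}

\begin{thm}\label{thm:main}
There is an integer $\omega_0$ such that every ($F$, $W_4$)-free graph $G$ with $\omega(G)\geq\omega_0$ satisfies $\chi(G)\leq\lfloor\frac32\omega(G)\rfloor$.
\end{thm}

\begin{thm}\label{thm:tight}
For each integer $k\geq2$, some ($F$, $W_4$)-free graph has clique number $k$ and chromatic number $\lfloor\frac32k\rfloor$.
\end{thm}

Hence both optimal functions equal $\lfloor\frac32k\rfloor$ for $k\geq\omega_0$. The two examples above show that Theorem~\ref{thm:main} needs a lower bound on $\omega(G)$. Our $\omega_0$ comes from Ramsey-type arguments and is very large, and we do not determine the optimal functions below it.

The graphs for Theorem~\ref{thm:tight} are the complements of the Andr\'asfai graphs, which serve the same purpose in~\cite{Opt}. For $k\geq2$, define $R_k$ as follows.
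\begin{itemize}\itemsep=0pt
\item The vertices of $R_k$ are the integers modulo $3k-1$.
\item Two distinct vertices are adjacent if their cyclic distance is at most $k-1$. Thus the nonneighbors of $i$ are $i+k,\ldots,i+2k-1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Three pairwise nonadjacent vertices would need a cycle of length at least $3k$. So $\alpha(R_k)=2$, and $R_k$ is $F$-free because $\alpha(F)=3$. Two distinct vertices $i,j\in\{-(k-1),\ldots,k-1\}$ are adjacent exactly when $|i-j|\leq k-1$. Hence each vertex together with its neighbors induces an interval graph with clique number $k$. Interval graphs are $C_4$-free, so $R_k$ is $W_4$-free and $\omega(R_k)=k$. Finally, $0,k,2k,\ldots$ is a Hamiltonian cycle of $\overline{R_k}$. Therefore $\chi(R_k)=\lceil\frac{3k-1}{2}\rceil=\lfloor\frac32k\rfloor$.
\end{proof}

We derive Theorem~\ref{thm:main} from the next result. It says that, among connected graphs of large clique number in our classes, only circular-arc graphs come close to the bound. Throughout, $\delta:=10^{-6}$.

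\begin{thm}\label{thm:structure}
There is a constant $c$ such that every connected ($F$, $W_4$)-free graph $G$ is a circular-arc graph or satisfies $\chi(G)\leq\frac{3-\delta}{2}\,\omega(G)+c$.
\end{thm}

Section~\ref{sec:prop} describes how the vertices of an ($F$, $W_4$)-free graph attach to a copy of $R_{200}$. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Properties of ($F$, $W_4$)-free graphs that contain an $R_{200}$}\label{sec:prop}

An induced $P_3$ together with two nonadjacent vertices adjacent to all of it induces a $W_4$. So, in a $W_4$-free graph,
\begin{equation}\label{eq:common}
\text{the common neighbors of two nonadjacent vertices induce a $P_3$-free graph.}
\end{equation}

Put $m:=200$ and $n:=3m-1$. Let $G$ be a connected ($F$, $W_4$)-free graph, and let $R\subseteq V(G)$ induce an $R_m$. We name the vertices of $R$ by integers modulo $n$, and regard them as points of the circle $\mathbb{R}/n\mathbb{Z}$, whose distance function is denoted by $\dist$. For integers $i\leq j$, we write $[i,j]$ for $\{i,i+1,\ldots,j\}$.

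Fix a vertex $z\notin R$ that has a neighbor in $R$. Since $\{0,150,300,450\}$ induces a $C_4$, the vertex $z$ also has a nonneighbor in $R$. Let $J=[s,t]$ be a longest interval of nonneighbors of $z$ in $R$, and let $U:=[s+m+1,\,t+2m-2]$. Then the following hold.

\begin{enumerate}[label=(O\arabic*),leftmargin=1.1cm,series=props]
\item\label{o:three} \emph{$|J|\geq3$.}

\begin{proof}
Otherwise $z$ has a neighbor among any three consecutive vertices of $R$. Choose neighbors $x\in[s-5,s-3]$, $y\in[s+1,s+3]$ and $x'\in[s+m-3,s+m-1]$. Then $x$-$y$-$x'$ is an induced path in $N(z)\cap N(s)$, contrary to \eqref{eq:common}.
\end{proof}

\item\label{o:dense} \emph{Of any two consecutive members of $U$, at least one is adjacent to $z$. In particular, $|J|\leq m+2$.}

\begin{proof}
For $i\in[s,t-1]$, let $I_i:=[i+m+1,\,i+2m-1]$. This is a clique with no edges to $\{i,i+1\}$. Suppose that $z$ has a neighbor $x$ and two nonneighbors $y,y'$ in $I_i$. Then $\{i,i+1,z,x,y\}$ induces a $P_2+P_3$ and $\{i,i+1,y,y',z\}$ induces a $2K_2+K_1$, a contradiction for either choice of $F$. So, in each $I_i$, the vertex $z$ has no neighbor or has at most one nonneighbor.

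Consecutive sets $I_i$ share $m-2$ vertices. Hence, if $z$ has no neighbor in one of them, then it has none in their union $U$. This contradicts the choice of $J$, as $U$ consists of $|J|+m-3$ consecutive integers. So $z$ has at most one nonneighbor in each $I_i$, which gives the first assertion. In particular, $s+m+1$ and $s+m+2$ are not both in $J$, and so $t\leq s+m+1$.
\end{proof}

\item\label{o:long} \emph{$|J|\geq m-1$.}

\begin{proof}
Otherwise $d:=t-s$ satisfies $2\leq d\leq m-3$, by \ref{o:three}. By \ref{o:dense}, $z$ has neighbors $x\in\{t+m-1,t+m\}$ and $y\in\{s+2m-1,s+2m\}$. By the choice of $J$, it is also adjacent to $u:=t+1$ and $v:=s-1+n$. The four numbers $x-u$, $y-x$, $v-y$ and $u+n-v=d+2$ lie in $[2,m-1]$, while $y-u$ and $v-x$ lie in $[m+1,2m-3]$. So $u$-$x$-$y$-$v$-$u$ is an induced $C_4$, and $z$ is the hub of a $W_4$.
\end{proof}

\item\label{o:arc} \emph{The vertex $z$ is adjacent to every member of $[t+6,\,s+n-6]$.}

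\begin{proof}
Suppose that $h$ is a nonneighbor of $z$ in this interval. By \ref{o:dense} and \ref{o:long}, the interval $U':=[t+3,\,s+n-3]$ lies in $U$ and has at least $2m-7$ members. Since $[h-3,h+3]\subseteq U'$, there is an integer $a$ with
\[
[a,a+m+2]\subseteq U' \quad\text{and}\quad a+3\leq h\leq a+m-1.
\]
By \ref{o:dense}, $z$ has neighbors $x\in\{a,a+1\}$, $y\in\{a+100,a+101\}$ and $x'\in\{a+m+1,a+m+2\}$. Then $x$-$y$-$x'$ is an induced path in $N(z)\cap N(h)$, contrary to \eqref{eq:common}.
\end{proof}
\end{enumerate}

Define the \emph{position} of $z$ to be the point $p(z):=\frac12(s+t+n)$ of the circle, which is opposite to the midpoint of $J$. For $v\in R$, put $p(v):=v$.

\begin{enumerate}[label=(O\arabic*),leftmargin=1.1cm,resume=props]
\item\label{o:pos} \emph{Every vertex $v$ of $G$ has a neighbor in $R$, and so has a position. A vertex $i\in R\sm\{v\}$ is adjacent to $v$ if $\dist(i,p(v))\leq m-7$, and is nonadjacent to $v$ if $\dist(i,p(v))\geq m+1$.}

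\begin{proof}
The second assertion is clear for $v\in R$. For a vertex $z$ as above, the ends of $J$ are at distance $\frac12(3m-|J|)$ from $p(z)$. By \ref{o:dense} and \ref{o:long}, this number lies between $m-1$ and $m+\frac12$. So the second assertion holds for $z$, by \ref{o:arc}.

Suppose now that some vertex has no neighbor in $R$. As $G$ is connected, there is an edge $z'z$ outside $R$ such that $z$ has a neighbor in $R$ and $z'$ has none. Choose $j,j+1\in R$ within distance $1$ of $p(z)$, and $i,i+1\in R$ within distance $1$ of the opposite point. Then $\{i,i+1,z',z,j\}$ induces a $P_2+P_3$ and $\{i,i+1,j,j+1,z'\}$ induces a $2K_2+K_1$, a contradiction.
\end{proof}

\item\label{o:pairs} \emph{Let $u,v$ be distinct vertices of $G$, and let $d:=\dist(p(u),p(v))$. If $d\leq m-15$, then $uv\in E(G)$. If $d\geq m+15$, then $uv\notin E(G)$.}

\begin{proof}
Choose coordinates on the circle in which $p(u)=0$ and $p(v)=d\leq n/2$. We use \ref{o:pos} repeatedly.

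Suppose that $d\leq m-15$ and $uv\notin E(G)$. The arc from $d-(m-7)$ to $m-7$ has length at least $m+1$, so it contains $m+1$ consecutive vertices of $R$. Neither $u$ nor $v$ is among them, since $uv\notin E(G)$. Hence they are all common neighbors of $u$ and $v$. The first, the second and the last of them induce a $P_3$, contrary to \eqref{eq:common}.

Suppose next that $d\geq m+15$ and $uv\in E(G)$. Choose $x,y,h\in R$ whose coordinates satisfy
\[
d-m-2\leq x\leq d-m-1,\qquad m+1\leq y\leq m+2,\qquad |h-d/2|\leq\tfrac12.
\]
Both $x$ and $d-y$ lie between $13$ and $99$. So $x$ is adjacent to $u$ and not to $v$, while $y$ is adjacent to $v$ and not to $u$. Moreover, $x<h<y$ and $y-x\leq2m+4-d\leq m-11$, so $\{x,h,y\}$ is a clique. Finally, $h$ is within distance $151$ of both $p(u)$ and $p(v)$. Thus $u$-$x$-$y$-$v$-$u$ is an induced $C_4$, and $h$ is the hub of a $W_4$, a contradiction.
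\end{proof}
\end{enumerate}

\section{Structure of ($F$, $W_4$)-free graphs}\label{sec:structure}

The proof of Theorem~\ref{thm:structure} depends on which of the graphs $R_{200}$ and $3K_4$ are present. For a connected ($F$, $W_4$)-free graph $G$, we establish the following.
\begin{enumerate}[label=(\roman*)]\itemsep=0pt
\item If $G$ contains an $R_{200}$, then $G$ is a circular-arc graph (Theorem~\ref{thm:ring}).
\item If $G$ contains a $3K_4$, then $\chi(G)\leq\omega(G)+1$ (Theorem~\ref{thm:3k4}).
\item If $G$ contains neither, then $\chi(G)\leq\frac{3-\delta}{2}\omega(G)+c$ (Theorem~\ref{thm:neither}).
\end{enumerate}

\subsection{($F$, $W_4$)-free graphs that contain an $R_{200}$}

\begin{thm}\label{thm:ring}
Every connected ($F$, $W_4$)-free graph that contains an $R_{200}$ is a circular-arc graph.
\end{thm}

\begin{proof}
Let $G$ be such a graph, and keep the notation of Section~\ref{sec:prop}. We unroll the circle and adapt the standard representation of interval orders (see~\cite{Fi}).

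A \emph{lift} of a vertex $v$ is a pair $(v,r)$, where $r$ is a real number congruent to $p(v)$ modulo $n$. For a lift $x=(v,r)$, put $\pi(x):=r$ and $x^+:=(v,r+n)$. Call two lifts adjacent if their vertices are adjacent. For lifts $u$ and $x$, write $u\prec x$ if either
\begin{itemize}\itemsep=0pt
\item $\pi(x)-\pi(u)\geq m+15$, or
\item $m-15<\pi(x)-\pi(u)<m+15$, and $u,x$ are nonadjacent.
\end{itemize}
Call $u$ and $x$ \emph{incomparable} if neither $u\prec x$ nor $x\prec u$. By \ref{o:pairs},
\begin{equation}\label{eq:lifts}
\text{two distinct vertices are adjacent if and only if they have incomparable lifts.}
\end{equation}
Let $D(x):=\{u\mid u\prec x\}$.

\begin{claim}\label{cl:nested}
For any two lifts $x$ and $y$, one of $D(x)$, $D(y)$ includes the other.
\end{claim}

\noindent\emph{Proof of Claim~\ref{cl:nested}.}
Suppose that $u\in D(x)\sm D(y)$ and $v\in D(y)\sm D(x)$. Then $\pi(x)-\pi(u)$ and $\pi(y)-\pi(v)$ exceed $m-15$, while $\pi(y)-\pi(u)$ and $\pi(x)-\pi(v)$ are less than $m+15$. It follows that
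\[
|\pi(u)-\pi(v)|<30,\qquad |\pi(x)-\pi(y)|<30,
\]
and that all four differences above lie strictly between $m-45$ and $m+45$. Since $m+45<n/2$, these differences are distances on the circle, and the four lifts belong to four distinct vertices. By \ref{o:pairs} and the definition of $\prec$, these vertices form an induced cycle $u$-$v$-$x$-$y$-$u$.

Take a vertex $h\in R$ within distance $\frac12$ of the point $\frac12(\pi(u)+\pi(x))$. Its distance from each of the four positions lies between $47$ and $153$. By \ref{o:pos}, $h$ is the hub of a $W_4$, a contradiction. $\Diamond$

\medskip
Let $B$ be the set of lifts $u$ with $\pi(u)<0$. Each $D(x)$ differs from $B$ in finitely many elements, so we may define
\[
\lambda(x):=|D(x)\sm B|-|B\sm D(x)|,\qquad \rho(u):=\min\{\lambda(x)\mid u\prec x\}-1.
\]
Put $N:=|V(G)|$. The map $x\mapsto x^+$ preserves $\prec$, and the image of $B$ consists of $B$ and $N$ further lifts. Hence $\lambda(x^+)=\lambda(x)+N$. This shows that the minimum defining $\rho$ exists, and that $\rho(u^+)=\rho(u)+N$.

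By Claim~\ref{cl:nested}, $\lambda(y)\leq\lambda(x)$ implies $D(y)\subseteq D(x)$. Therefore $u\prec x$ if and only if $\rho(u)<\lambda(x)$. In particular $\lambda(u)\leq\rho(u)$. Assign to each lift $u$ the closed real interval from $\lambda(u)$ to $\rho(u)$. Two of these intervals meet exactly when their lifts are incomparable. The intervals assigned to the lifts of one vertex are the translates of a single interval by the multiples of $N$, so they project to a single arc of $\mathbb{R}/N\mathbb{Z}$. By \eqref{eq:lifts}, $G$ is the intersection graph of these arcs.
\end{proof}

\subsection{($F$, $W_4$)-free graphs that contain a $3K_4$}

\begin{thm}\label{thm:3k4}
If $G$ is an ($F$, $W_4$)-free graph that contains a $3K_4$, then $\chi(G)\leq\omega(G)+1$.
\end{thm}

\begin{proof}
Since $3K_4$ contains $2K_2+K_1$, we have $F=P_2+P_3$. Extend the vertex set of a $3K_4$ to a maximal set $S$ that induces a $P_3$-free graph. The components of $G[S]$ are cliques $Q_1,\ldots,Q_r$, where $|Q_1|,|Q_2|,|Q_3|\geq4$. Let $X:=V(G)\sm S$. We may assume that $X\neq\emptyset$.

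\begin{claim}\label{cl:one}
Each $z\in X$ has at most one nonneighbor in each $Q_i$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{cl:one}.}
If an induced $P_3$ of $G[S\cup\{z\}]$ avoids $Q_i$, then $z$ has at most one nonneighbor in $Q_i$, since two would give a $P_2+P_3$. By the maximality of $S$, there is an induced $P_3$ in $G[S\cup\{z\}]$, and it passes through $z$. It avoids one of $Q_1,Q_2,Q_3$, so $z$ has a neighbor in that clique. Also, $z$ has a neighbor on the path. Thus $z$ has neighbors in two components.

Two such neighbors form an induced $P_3$ with $z$, which again avoids one of $Q_1,Q_2,Q_3$. So $z$ has neighbors in three components. Now every $Q_i$ is avoided by an induced $P_3$ with middle vertex $z$, and the claim follows. $\Diamond$

\medskip
By Claim~\ref{cl:one}, any three vertices of $X$ have a common neighbor in $Q_1$ and a common neighbor in $Q_2$. So $G[X]$ is $P_3$-free, by \eqref{eq:common}. Let $Y$ be a largest clique in $X$, and let $Q$ be a largest $Q_i$. Then $\chi(G)\leq|Y|+|Q|$.

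Suppose that distinct vertices $q,q'\in Q$ have nonneighbors $y,y'\in Y$ respectively. By Claim~\ref{cl:one}, $y\neq y'$, the cycle $y$-$q'$-$q$-$y'$-$y$ is induced, and any third vertex of $Q$ is the hub of a $W_4$. So at most one vertex of $Q$ has a nonneighbor in $Y$. Hence $\omega(G)\geq|Y|+|Q|-1\geq\chi(G)-1$.
\end{proof}

\subsection{($3K_1$, $W_4$, $R_{200}$)-free graphs}

We begin with a way of finding an $R_k$.

\begin{lemma}\label{lem:cyclic}
Let $\{a_1,\ldots,a_{3k}\}$, $\{b_1,\ldots,b_{3k}\}$ and $\{c_1,\ldots,c_{3k}\}$ be disjoint cliques of size $3k$ in a graph $G$, where $k\geq2$. Suppose that, for all distinct $i$ and $j$, each of $a_ib_j$, $b_ic_j$ and $c_ia_j$ is an edge if and only if $i>j$. Then $G$ contains an $R_k$.
\end{lemma}

\begin{proof}
For $1\leq i\leq k$, give $a_{3i-2}$ the label $i$ and $b_{3i-1}$ the label $k+i$. For $1\leq i\leq k-1$, give $c_{3i}$ the label $2k+i$. The labels $i$ and $k+j$ are adjacent exactly when $i>j$, and the same holds for $k+i$ and $2k+j$. The labels $2k+i$ and $j$ are adjacent exactly when $i\geq j$. These are the adjacencies of $R_k$.
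\end{proof}

\begin{lemma}\label{lem:order}
If $G$ is a ($3K_1$, $W_4$, $R_{200}$)-free graph whose complement is connected, then $|V(G)|<(3-\delta)\,\omega(G)$.
\end{lemma}

\begin{proof}
We work in $H:=\overline{G}$, which is connected and ($K_3$, $2K_2+K_1$)-free. Put $V:=V(H)$, $w:=\alpha(H)=\omega(G)$ and $\sigma:=\delta w$. Suppose that $|V|\geq3w-\sigma$.

\begin{claim}\label{cl:bip}
For each $v\in V$, the graph $H-N_H(v)$ is bipartite and $2K_2$-free, and $|N_H(v)|\geq w-\sigma$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{cl:bip}.}
The vertex $v$ is isolated in $H-N_H(v)$, so this graph is $2K_2$-free. Hence its only possible induced odd cycle is a $C_5$, say $c_1$-$c_2$-$c_3$-$c_4$-$c_5$-$c_1$. If there is one, then by connectivity there is an edge $yz$ outside the cycle such that $z$ has a neighbor on the cycle and $y$ has none. As $H$ is triangle-free, we may assume that the neighbors of $z$ on the cycle lie in $\{c_1,c_3\}$. Then $\{y,z,c_4,c_5,c_2\}$ induces a $2K_2+K_1$, a contradiction. So $H-N_H(v)$ is bipartite. It therefore has at most $2w$ vertices, which gives the last assertion. $\Diamond$

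\medskip
Fix $v\in V$. Let $I:=N_H(v)$, which is a stable set, and let $(A,B)$ be a bipartition of $H-I$. Since $H-I$ is $2K_2$-free, the neighborhoods in $A$ of the vertices of $B$ are nested. List $B$ in increasing order of these neighborhoods. Insert each vertex of $A$ just before its first neighbor in $B$, or at the end if it has none. This gives an ordering $u_1,\ldots,u_M$ of $A\cup B$ in which $a\in A$ and $b\in B$ are adjacent in $H$ exactly when $a$ precedes $b$. For $0\leq q\leq M$, let
\[
J_q:=\{u_i\in B\mid i\leq q\}\cup\{u_i\in A\mid i>q\}.
\]
Each $J_q$ is stable in $H$, and each stable subset of $A\cup B$ lies in some $J_q$. So, for every $x\in I$, we can choose $q(x)$ with $N_H(x)\subseteq J_{q(x)}$. By Claim~\ref{cl:bip},
\begin{equation}\label{eq:almost}
w-\sigma\leq|J_{q(x)}|\leq w\qquad\text{and}\qquad|J_{q(x)}\sm N_H(x)|\leq\sigma.
\end{equation}

\begin{claim}\label{cl:spread}
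For $x\in I$ and real $\ell\geq0$, at most $\ell+\sigma$ vertices $y\in I$ satisfy $q(x)\leq q(y)\leq q(x)+\ell$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{cl:spread}.}
Let $I'$ be the set of these vertices, and let $J$ be the union of the sets $J_{q(y)}$ with $y\in I'$. Since $|J_{q+1}\sm J_q|\leq1$ for all $q$, we have $|J|\leq w+\ell$. As $N_H(x)\subseteq J$, the graph $H-J$ is bipartite, and the vertices of $I'$ are isolated in it. So it has at most $|I'|+2(w-|I'|)$ vertices. Hence $3w-\sigma\leq|V|\leq3w+\ell-|I'|$. $\Diamond$

\medskip
Put $\ell:=1201\sigma$. Then $600(\ell+\sigma)=721200\sigma<w-\sigma\leq|I|$. By Claim~\ref{cl:spread}, we can greedily choose $x_0,x_1,\ldots,x_{600}\in I$ with $q(x_i)>q(x_{i-1})+\ell$ for $1\leq i\leq600$.

For these $i$, let $U_i:=\{u_j\mid q(x_{i-1})<j\leq q(x_i)\}$. Then $|U_i|>\ell$, and
\[
|U_i\cap B|-|U_i\cap A|=|J_{q(x_i)}|-|J_{q(x_{i-1})}|.
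\]
By \eqref{eq:almost}, this difference has absolute value at most $\sigma$. So each of $U_i\cap A$ and $U_i\cap B$ has more than $600\sigma$ vertices. On the other hand, the set
\[
Z:=\bigcup_{j=1}^{600}\bigl(J_{q(x_j)}\sm N_H(x_j)\bigr)
\]
has at most $600\sigma$ vertices. Choose $a_i\in(U_i\cap A)\sm Z$ and $b_i\in(U_i\cap B)\sm Z$.

A vertex outside $Z$ is adjacent in $H$ to $x_j$, where $j\geq1$, exactly when it lies in $J_{q(x_j)}$. Thus, for distinct $i,j\in\{1,\ldots,600\}$, each of $a_ib_j$, $b_ix_j$ and $x_ia_j$ is an edge of $H$ if and only if $i<j$. Since $A$, $B$ and $I$ are cliques of $G$, Lemma~\ref{lem:cyclic} gives an $R_{200}$ in $G$, a contradiction.
\end{proof}

A graph is \emph{vertex-critical} if deleting any vertex lowers its chromatic number. We need a theorem of Gallai (see also~\cite{St}).

\begin{thm}[\cite{Ga}]\label{thm:gallai}
A vertex-critical graph $G$ with connected complement has at least $2\chi(G)-1$ vertices.
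\end{thm}

\begin{lemma}\label{lem:alpha2}
Every ($3K_1$, $W_4$, $R_{200}$)-free graph $G$ satisfies $\chi(G)\leq\frac{3-\delta}{2}\omega(G)+1$.
\end{lemma}

\begin{proof}
We may assume that $G$ is vertex-critical. Let $G_1,\ldots,G_r$ be the subgraphs of $G$ induced by the vertex sets of the components of $\overline{G}$. Then $\chi(G)=\sum_i\chi(G_i)$ and $\omega(G)=\sum_i\omega(G_i)$, and each $G_i$ is vertex-critical. By Theorem~\ref{thm:gallai} and Lemma~\ref{lem:order},
\[
\chi(G_i)\leq\tfrac12\bigl(|V(G_i)|+1\bigr)\leq\tfrac{3-\delta}{2}\,\omega(G_i)+\tfrac12.
\]
The term $\frac12$ is not needed when $G_i$ has one vertex. At most two of the $G_i$ have more than one vertex, since nonadjacent pairs from two of them and a vertex from a third would induce a $W_4$. The lemma follows by summation.
\end{proof}

\subsection{($F$, $W_4$, $3K_4$, $R_{200}$)-free graphs}

We use the following results of Chudnovsky and Seymour, and of Gy\'arf\'as.

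\begin{thm}[\cite{CS}]\label{thm:split}
Let $H_1$ be a disjoint union of complete graphs, and let $H_2$ be a complete multipartite graph. There is an integer $k$ such that the vertex set of every ($H_1$, $H_2$)-free graph $G$ has a partition into sets $X$ and $Y$ with $\omega(G[X])\leq k$ and $\alpha(G[Y])\leq k$.
\end{thm}

\begin{thm}[\cite{Gy87}]\label{thm:path}
Every $P_7$-free graph $G$ satisfies $\chi(G)\leq6^{\omega(G)-1}$.
\end{thm}

\begin{lemma}\label{lem:triples}
For every integer $k$, there is an integer $T$ such that no ($W_4$, $3K_4$, $R_{200}$)-free graph $G$ with $\alpha(G)\leq k$ has $T$ disjoint stable sets of size three.
\end{lemma}

\begin{proof}
Suppose that $\{a_i,b_i,c_i\}$, for $1\leq i\leq T$, are disjoint stable sets of size three. Color each pair $i<j$ by the list of the nine adjacencies between $(a_i,b_i,c_i)$ and $(a_j,b_j,c_j)$. Let $L:=\max\{k+1,600\}$. By Ramsey's theorem, if $T$ is large enough, then we may assume that all pairs from $\{1,\ldots,L\}$ have the same color. Put $A:=\{a_1,\ldots,a_L\}$, and define $B$ and $C$ likewise. Each of these sets is a clique or a stable set, and hence is a clique, as $L>k$.

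If $a_ib_j$ were an edge for all distinct $i,j\leq L$, then $\{a_1,a_2,b_1,b_2,a_3\}$ would induce a $W_4$. So there are three possibilities: there are no edges between $A$ and $B$; or $a_ib_j$ is an edge exactly when $i>j$, which we write as $A\to B$; or $B\to A$, defined symmetrically. The same holds for the other two pairs of sets.

If the arrows form a directed cycle, then $G$ contains an $R_{200}$, by Lemma~\ref{lem:cyclic}. Otherwise, order the three sets so that each arrow goes from an earlier set to a later one. Take the vertices with indices $1,\ldots,4$ from the first set, those with indices $5,\ldots,8$ from the second, and those with indices $9,\ldots,12$ from the third. They induce a $3K_4$. Both cases give a contradiction.
\end{proof}

\begin{thm}\label{thm:neither}
There is a constant $c\geq1$ such that every ($F$, $W_4$, $3K_4$, $R_{200}$)-free graph $G$ satisfies $\chi(G)\leq\frac{3-\delta}{2}\omega(G)+c$.
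\end{thm}

\begin{proof}
The graph $W_4$ is the complete multipartite graph $K_{1,2,2}$. Let $k$, $X$ and $Y$ be given by Theorem~\ref{thm:split} for $H_1=3K_4$ and $H_2=W_4$, and let $T$ be given by Lemma~\ref{lem:triples} for this $k$. Both choices of $F$ are induced subgraphs of $P_7$. So $\chi(G[X])\leq6^{k-1}$, by Theorem~\ref{thm:path}.

Take a maximal family of disjoint stable sets of size three in $Y$. It has fewer than $T$ members, and the remaining vertices of $Y$ induce a $3K_1$-free graph. By Lemma~\ref{lem:alpha2}, the theorem holds with $c:=6^{k-1}+T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $c$ from Theorem~\ref{thm:neither}, and combine Theorems~\ref{thm:ring}, \ref{thm:3k4} and~\ref{thm:neither}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The last ingredient is the following theorem of Karapetyan, which was conjectured by Tucker~\cite{Tu}.

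\begin{thm}[\cite{Ka}]\label{thm:arcs}
Every circular-arc graph $G$ satisfies $\chi(G)\leq\lfloor\frac32\omega(G)\rfloor$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be as in Theorem~\ref{thm:structure}, and put $\omega_0:=\lceil(2c+1)/\delta\rceil$. Let $G$ be an ($F$, $W_4$)-free graph with $\omega(G)\geq\omega_0$, and let $G'$ be a component of $G$ with $\chi(G')=\chi(G)$. If $G'$ is a circular-arc graph, then Theorem~\ref{thm:arcs} gives the bound, as $\omega(G')\leq\omega(G)$. Otherwise, by Theorem~\ref{thm:structure},
\[
\chi(G)\leq\frac{3-\delta}{2}\,\omega(G)+c\leq\frac{3\omega(G)-1}{2}\leq\Bigl\lfloor\frac32\omega(G)\Bigr\rfloor.\qedhere
\]
\end{proof}

\end{document}
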